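# A short Hilbert-space proof of global well-posedness for the 2D Navier–Stokes equations with fractional Dirichlet boundary noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agresti, Blessing and Luongo proved global well-posedness and interior smoothness for the Navier–Stokes equations in a periodic channel whose upper wall is driven by fractional noise with Hurst parameter above 3/4. We give a short proof of their theorem at full strength. It replaces their iterated splitting by comparison with one local solution. It uses no $L^p$ theory of the Stokes operator, no maximal $L^p$ regularity, no Dirichlet map and no stochastic integration.

## 1. Introduction

### The theorem

Let $\mathcal O=\mathbb T\times(0,a)$, $\Gamma=\mathbb T\times\{a\}$ and $0<T<\infty$. For $r\ge2$, let $\mathbb L^r$ be the range of the Helmholtz projection $\mathbb P$ in $L^r(\mathcal O;\mathbb R^2)$. It consists of the fields $f\in L^r$ with $\int f\cdot\nabla\psi=0$ for all $\psi\in C^\infty(\overline{\mathcal O})$.

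On a complete filtered probability space, let $W^h$ be an adapted cylindrical fractional Brownian motion over a separable Hilbert space $U$, with Hurst parameter $h$. Let $g:U\to H^{-s}(\Gamma)$ be Hilbert–Schmidt, and let $u_{\rm in}$ be an $\mathcal F_0$-measurable random element of $\mathbb L^2$. As in [1], assume

$$
\tfrac34<h<1,\qquad 0\le s<\tfrac12,\qquad \sigma_*:=2h-\tfrac32-s>0,
$$

and put

$$
G(t)=gW^h(t),\qquad q_h=\frac{2}{2s+5-4h}=\frac1{1-\sigma_*}.
$$

The problem is

$$
\begin{gathered}
\partial_tu=\Delta u+\nabla P-(u\cdot\nabla)u,\qquad \operatorname{div}u=0,\qquad u(0)=u_{\rm in},\\
u=(\dot G,0)\ \text{ on }\Gamma,\qquad u=0\ \text{ on }\mathbb T\times\{0\}.
\end{gathered}
$$

A *test field* is a divergence-free $\varphi\in C^\infty(\overline{\mathcal O};\mathbb R^2)$ that vanishes on $\partial\mathcal O$. Let $1<q<q_h$ and $q'=q/(q-1)$. Following [1], a *$q$-solution* is a progressively measurable process with paths a.s. in $L^{2q'}(0,T;\mathbb L^{2q})$ such that, for every test field $\varphi$ and a.e. $t$,

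$$
\int_{\mathcal O}(u(t)-u_{\rm in})\cdot\varphi
=\int_0^t\!\!\int_{\mathcal O}\big(u\cdot\Delta\varphi+(u\otimes u):\nabla\varphi\big)
-\langle G(t),\partial_2\varphi_1|_\Gamma\rangle .
\tag{1}
$$

**Theorem.**

**(a)** *There is a process $u$, with paths a.s. in $C([0,T];\mathbb L^2)$, that is a $q$-solution for every $q\in(1,q_h)$. For each such $q$, every $q$-solution equals $u$ a.e. on $[0,T]\times\Omega$.*

**(b)** *Almost surely, $u\in C([t_0,T];C^\infty(\mathcal O_0;\mathbb R^2))$ for all $t_0\in(0,T)$ and all $\mathcal O_0\subset\mathcal O$ with $\operatorname{dist}(\mathcal O_0,\partial\mathcal O)>0$.*

**(c)** *Almost surely, $u\in C((0,T];H^\sigma(\mathcal O;\mathbb R^2))$ for every $\sigma\in(0,\sigma_*)$.*

### Previous results

Parts (a) and (b) are the main theorem of Agresti, Blessing and Luongo [1]. Theirs is the only earlier proof I know. Agresti and Luongo [2] had treated the more regular case of Neumann boundary noise.

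The difficulty is that the solution $w$ of the linear problem is only known to lie in $C([0,T];L^{2q})$, with $2q<4$. The equation for $u-w$ contains the force $\operatorname{div}(w\otimes w)$, which is too rough for the energy method.

In [1] this force is removed by a cascade of about $1/(q-1)$ Stokes problems. Each is solved by maximal regularity in its own Lebesgue space, and their number tends to infinity as $\sigma_*\downarrow0$. A compatibility lemma compares cascades of different lengths. Interior regularity is then proved separately for $w$, for each term of the cascade, and for the remainder.

### What is new

The contribution is a simpler proof, which uses no result of [1] or [2].

- **Existence.** The rough force cancels exactly in the difference of two solutions with the same noise. A contraction gives one solution on a time interval whose length depends only on $w$. The ordinary energy estimate for the difference then gives a solution for every $\mathbb L^2$ datum on that same interval. No cascade is needed.
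- **Uniqueness and adaptedness.** Both follow from one Gronwall estimate in a negative norm, obtained by summing scalar ODE identities.
- **Interior regularity.** Reusing the contraction gives (c). One bootstrap then applies directly to $u$.
- **The noise.** We write $w$ as an absolutely convergent pathwise integral.

Part (c) is not stated in [1]. The proof also applies unchanged to any adapted process $G$ with $G(0)=0$ whose paths are Hölder continuous in $H^{-s}(\Gamma)$ of every order below $h$.

The ingredients have classical origins. Splitting into a mild solution and a finite-energy remainder is due to Calderón [5]. It was used in two dimensions by Gallagher and Planchon [10] and by Brzeźniak and Ferrario [4]. Subtracting $w$ is the device of [7], and the contraction is of Fujita–Kato type [9]. The proof of (c) uses Leray's blow-up rate argument [12], and the bootstrap follows Serrin [13]. Uniqueness in these critical classes, without noise or boundary, goes back to [8]. For pathwise convolutions with Hölder signals, see [11].

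## 2. Standard facts and notation

Besides Kolmogorov's continuity criterion and elementary analysis, we use the following facts.

**The Stokes operator in $L^2$** ([6, Chapters 3–4], [14, Chapter I]). The operator $A=-\mathbb P\Delta$, with domain $H^2\cap H^1_0\cap\mathbb L^2$, is self-adjoint on $\mathbb L^2$. It has an orthonormal eigenbasis $(e_k)$ consisting of test fields, with eigenvalues $0<\lambda_1\le\lambda_2\le\cdots\to\infty$. The regularity proofs are local, so they apply to the periodic channel.

For $\alpha\in\mathbb R$, let $V_\alpha$ be the space of series $f=\sum f_ke_k$ with

$$
\|f\|_\alpha^2=\sum_k\lambda_k^\alpha f_k^2<\infty .
$$

Then $V_0=\mathbb L^2$, $V_{-\alpha}=V_\alpha^*$ and $\|f\|_1=\|\nabla f\|_{L^2}$. Interpolation gives $V_\alpha\hookrightarrow H^\alpha(\mathcal O)$ for $0\le\alpha\le2$. Directly from the series,

$$
\|f\|_{(1-\theta)\alpha+\theta\beta}\le\|f\|_\alpha^{1-\theta}\|f\|_\beta^\theta\qquad(0\le\theta\le1),
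\tag{2}
$$

$$
\|e^{-tA}f\|_{\alpha+\theta}\le C\,t^{-\theta/2}e^{-\lambda_1t/2}\|f\|_\alpha\qquad(\theta\ge0).
\tag{3}
$$

**Sobolev spaces.** We have $H^\alpha(\mathcal O)\hookrightarrow L^{2/(1-\alpha)}$ for $0\le\alpha<1$. The trace maps $H^\alpha(\mathcal O)$ boundedly into $H^{\alpha-1/2}(\Gamma)$ for $\alpha>1/2$. Multiplication is bounded as a map

$$
H^\alpha(\mathbb R^2)\times H^\alpha(\mathbb R^2)\to H^\mu(\mathbb R^2)
\quad\text{if }\ \alpha>0,\ \ \mu\le\alpha,\ \ \mu<2\alpha-1;
\tag{4}
$$

see [3, Theorems 5.1 and 8.3].

**The Aubin–Lions and Lions–Magenes lemmas** [14, Chapter III]. For a compact interval $I$, the space $\mathcal W=L^2(I;V_1)\cap H^1(I;V_{-1})$ embeds compactly in $L^2(I;V_0)$ and continuously in $C(I;V_0)$.

**Exponents.** For $0<\sigma<1/2$, put

$$
p=\frac2\sigma>4,\qquad r=\frac2{1-\sigma}.
$$

Then $1/p+1/r=1/2$, $V_\sigma\hookrightarrow\mathbb L^r$ and $V_{1-\sigma}\hookrightarrow\mathbb L^p$. If $\sigma=1-1/q$, then $(p,r)=(2q',2q)$, and the range $1<q<q_h$ becomes $0<\sigma<\sigma_*$.

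**The nonlinearity.** Define $\langle B(y,z),\varphi\rangle=-\int_{\mathcal O}(y\cdot\nabla\varphi)\cdot z$. Hölder's inequality gives

$$
\|B(y,z)\|_{2\sigma-2}\le C\|y\|_{L^r}\|z\|_{L^r},
\qquad
\|B(y,z)\|_{-1}\le\|y\otimes z\|_{L^2}.
\tag{5}
$$

For the first bound, use $2/r+\sigma=1$ and $\|\nabla\varphi\|_{L^{1/\sigma}}\le C\|\varphi\|_{2-2\sigma}$. If $z\in\mathbb L^2$ and $y$ is a test field, then

$$
\langle B(z,y),y\rangle=-\tfrac12\int_{\mathcal O} z\cdot\nabla|y|^2=0.
\tag{6}
$$

## 3. The deterministic equation

Fix $\sigma\in(0,1/2)$, a function $w\in C([0,T];V_\sigma)$, and $M\ge1$ with $\sup_t\|w(t)\|_\sigma\le M$. In this section, the constants $c$ and $C$ depend only on $\sigma$ and $\mathcal O$. On an interval $I=[t_0,t_1]\subset[0,T]$, consider

$$
v'+Av+B(v+w,v+w)=0,\qquad v(t_0)=v_0\in V_0 .
\tag{7}
$$

A *solution* is a function $v\in L^p(I;\mathbb L^r)\cap C(I;V_{-2})$ that satisfies the time-integrated equation in $V_{-2}$ for all $t\in I$. The integral makes sense by (5). It suffices to check the equation against each $e_k$.

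**Lemma 1 (uniqueness and stability).** *Let $v,\tilde v$ be solutions on $I$ with data $(v_0,w)$ and $(\tilde v_0,\tilde w)$. Put $u=v+w$, $\tilde u=\tilde v+\tilde w$ and $\phi=\|u\|_{L^r}+\|\tilde u\|_{L^r}\in L^p(I)$. Then*

$$
\sup_I\|v-\tilde v\|_{\sigma-1}^2\le
\Big(\|v_0-\tilde v_0\|_{\sigma-1}^2+\int_I\|w-\tilde w\|_\sigma^2\Big)
\exp\Big(C\int_I\phi^p\Big).
$$

*Proof.* Let $d=v-\tilde v$ and $F=B(\tilde u,\tilde u)-B(u,u)$. By (5),

$$
\|F\|_{2\sigma-2}\le C\phi\,\|u-\tilde u\|_{L^r}\le C\phi^2 .
\tag{8}
$$

The coefficients $d_k$ are absolutely continuous and satisfy $(d_k^2)'+2\lambda_kd_k^2=2F_kd_k$. Multiply by $\lambda_k^{\sigma-1}$, integrate, sum over $k$, and apply Cauchy–Schwarz:

$$
\|d(t)\|_{\sigma-1}^2+2\int_{t_0}^t\|d\|_\sigma^2
\le\|d(t_0)\|_{\sigma-1}^2+2\int_{t_0}^t\|F\|_{2\sigma-2}\|d\|_0 .
\tag{9}
$$

The right side is bounded on $I$, because $\phi^2$ and $\|d\|_0$ belong to $L^2(I)$. Hence $d\in L^\infty(I;V_{\sigma-1})\cap L^2(I;V_\sigma)$.

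Put $m=(\|d\|_\sigma^2+\|w-\tilde w\|_\sigma^2)^{1/2}$. Then $\|u-\tilde u\|_{L^r}\le Cm$, and $\|d\|_0\le\|d\|_{\sigma-1}^\sigma m^{1-\sigma}$ by (2). So (8) and Young's inequality give

$$
2\|F\|_{2\sigma-2}\|d\|_0\le C\phi\,\|d\|_{\sigma-1}^\sigma\,m^{2-\sigma}
\le m^2+C\phi^p\|d\|_{\sigma-1}^2 .
$$

Insert this in (9), absorb $\int\|d\|_\sigma^2$, and apply Gronwall's lemma. ∎

**Lemma 2 (local solutions).** *There is $c>0$ with the following property. If $v_0\in V_\sigma$, $R=\|v_0\|_\sigma+M$ and $|I|R^p\le c$, then (7) has a solution $v\in C(I;V_\sigma)$ with $\sup_I\|v\|_\sigma\le2R$.*

*Proof.* Let $X=C(I;V_\sigma)$ and define

$$
K(y,z)(t)=\int_0^{t-t_0}e^{-\tau A}B(y,z)(t-\tau)\,d\tau .
$$

By (3) and (5), the integrand has $V_\sigma$-norm at most $C\tau^{-1+1/p}\|y\|_X\|z\|_X$. So $K(y,z)\in X$ by dominated convergence, and

$$
\|K(y,z)\|_X\le C|I|^{1/p}\|y\|_X\|z\|_X .
$$

On the ball $\|v\|_X\le2R$, the map

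$$
v\mapsto e^{-(\cdot-t_0)A}v_0-K(v+w,v+w)
$$

is therefore bounded by $R+C|I|^{1/p}R^2$ and has Lipschitz constant at most $C|I|^{1/p}R$. For small $c$ it is a contraction of the ball. Its fixed point satisfies (7) coefficient by coefficient. ∎

**Proposition 3 (global solutions).** *For every $v_0\in V_0$, equation (7) has a unique solution on $[0,T]$. It has the following properties.*

1. *$v\in C([0,T];V_0)\cap L^{2/\theta}(0,T;V_\theta)$ for every $\theta\in(0,\sigma]$. These norms stay bounded when $\|v_0\|_0$ and $M$ stay bounded.*
2. *$v\in C((0,T];V_\sigma)$.*

*Proof.* Uniqueness follows from Lemma 1.

*Existence and property 1.* Divide $[0,T]$ into finitely many intervals of length at most $cM^{-p}$. This length does not depend on $v_0$, and solutions can be concatenated. So it suffices to construct a solution with property 1 on one such interval $I$, for arbitrary $v_0\in V_0$.

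Let $\zeta\in C(I;V_\sigma)$ be the solution from Lemma 2 with $\zeta(t_0)=0$. Put $z=\zeta+w$, so that $\|z\|_{L^r}\le CM$. We seek $v=\zeta+y$. Subtracting the equation for $\zeta$ leaves

$$
y'+Ay+N(y)=0,\qquad y(t_0)=v_0,\qquad N(y)=B(y+z,y)+B(y,z).
\tag{10}
$$

This equation has no forcing term, and the usual Galerkin argument solves it. By Hölder's inequality, Sobolev embedding and (2),

$$
\|y\otimes z\|_{L^2}\le\|z\|_{L^r}\|y\|_{L^p}\le CM\|y\|_0^\sigma\|y\|_1^{1-\sigma},
\qquad
\|y\otimes y\|_{L^2}\le C\|y\|_0\|y\|_1 .
\tag{11}
$$

Let $P_n$ be the orthogonal projection onto $\operatorname{span}(e_1,\dots,e_n)$. In that space, solve the ODE

$$
y_n'+Ay_n+P_nN(y_n)=0,\qquad y_n(t_0)=P_nv_0 .
$$

By (6), (5), (11) and Young's inequality,

$$
\begin{aligned}
\frac d{dt}\|y_n\|_0^2+2\|y_n\|_1^2
&=-2\langle B(y_n,z),y_n\rangle\\
&\le CM\|y_n\|_0^\sigma\|y_n\|_1^{2-\sigma}
\le\|y_n\|_1^2+CM^p\|y_n\|_0^2 .
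\end{aligned}
$$

Since $M^p|I|\le c$, the function $y_n$ exists on all of $I$, and

$$
\sup_I\|y_n\|_0^2+\int_I\|y_n\|_1^2\le C\|v_0\|_0^2 .
\tag{12}
$$

By (5) and (11), $\|N(y_n)\|_{-1}\le C(\|y_n\|_0+M)\|y_n\|_1$. Thus $(y_n)$ is bounded in $\mathcal W$. A subsequence converges to some $y\in\mathcal W\subset C(I;V_0)$, weakly in $\mathcal W$ and strongly in $L^2(I;V_0)$.

Each $\nabla e_k$ is bounded, so $\langle N(y_n),e_k\rangle\to\langle N(y),e_k\rangle$ in $L^1(I)$. Hence $y$ satisfies (10) and the bound (12). Finally, (2) gives

$$
\|y\|_\theta^{2/\theta}\le\|y\|_0^{2/\theta-2}\|y\|_1^2 .
$$

So $v=\zeta+y$ is a solution on $I$ with property 1.

*Property 2.* Fix $t_*\in(0,T]$. By property 1, the function $R(t)=\|v(t)\|_\sigma+M$ belongs to $L^p(0,T)$. Since $1/(t_*-t)$ is not integrable on $(0,t_*)$, there is $t_0\in(0,t_*)$ with

$$
2(t_*-t_0)R(t_0)^p\le c .
$$

Lemma 2 gives a $V_\sigma$-continuous solution on $[t_0,\min\{2t_*-t_0,T\}]$ starting from $v(t_0)$. It equals $v$ there by Lemma 1, and this interval is a neighbourhood of $t_*$ in $[0,T]$. ∎

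## 4. Interior regularity

Let $D\subset\mathbb R^2$ be an open disc, and write $\mathcal C^\alpha=C((0,T];H^\alpha_{\rm loc}(D))$. A *cutoff* is a smooth function $\chi$ supported in a compact subset of $(0,T]\times D$; it need not vanish at $t=T$. Thus $f\in\mathcal C^\alpha$ exactly when $\chi f\in C([0,T];H^\alpha(\mathbb R^2))$ for every cutoff $\chi$.

**Lemma 4.** *Let $0<\sigma<1/2$, and let $u\in\mathcal C^\sigma$ be divergence-free. Suppose that $\omega=\operatorname{curl}u=\partial_1u_2-\partial_2u_1$ satisfies*

$$
(\partial_t-\Delta)\omega=-\operatorname{curl}\operatorname{div}(u\otimes u)
\tag{13}
$$

*in distributions on $(0,T)\times D$. Then $u\in\mathcal C^\alpha$ for every $\alpha$.*

*Proof.* Put $\varepsilon=\sigma/3$. It suffices to show that $u\in\mathcal C^\alpha$ with $\alpha\ge\sigma$ implies $u\in\mathcal C^{\alpha+\varepsilon}$.

We have $\omega\in\mathcal C^{\alpha-1}$, and $u\otimes u\in\mathcal C^{\alpha-1+2\varepsilon}$ by (4). For any cutoff $\chi$, it follows that

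$$
f:=(\partial_t-\Delta)(\chi\omega)
=-\chi\operatorname{curl}\operatorname{div}(u\otimes u)+(\partial_t\chi-\Delta\chi)\omega-2\nabla\chi\cdot\nabla\omega
$$

belongs to $C([0,T];H^{\alpha-3+2\varepsilon}(\mathbb R^2))$. Since $\chi\omega$ vanishes near $t=0$, the spatial Fourier transform gives

$$
(\chi\omega)(t)=\int_0^te^{\tau\Delta}f(t-\tau)\,d\tau .
$$

For $\tau\le T$, the operator $e^{\tau\Delta}$ gains $2-\varepsilon$ derivatives with norm at most $C_T\tau^{-1+\varepsilon/2}$. This bound is integrable, so $\omega\in\mathcal C^{\alpha-1+\varepsilon}$.

Because $\operatorname{div}u=0$, we have $\Delta u=\nabla^\perp\omega$, where $\nabla^\perp=(-\partial_2,\partial_1)$. Therefore

$$
(1-\Delta)(\chi u)=-\chi\nabla^\perp\omega+(\chi-\Delta\chi)u-2(\nabla\chi\cdot\nabla)u
\in C([0,T];H^{\alpha-2+\varepsilon}(\mathbb R^2)).
$$

Inverting $1-\Delta$ gives $u\in\mathcal C^{\alpha+\varepsilon}$. ∎

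## 5. Proof of the theorem

**Step 1: the linear problem.** The process $G$ is centred Gaussian in $H^{-s}(\Gamma)$, with

$$
\mathbf E\|G(t)-G(t')\|_{H^{-s}}^2=\|g\|_{\rm HS}^2|t-t'|^{2h}.
$$

By equivalence of Gaussian moments and Kolmogorov's criterion, we may take a version whose paths start at $0$ and are $\beta$-Hölder for every $\beta<h$. Fix such a path. Define

$$
\langle\xi(t),\varphi\rangle=-\langle G(t),\partial_2\varphi_1|_\Gamma\rangle\quad(t\ge0),
\qquad \xi(t)=0\quad(t<0),
$$

and

$$
w(t)=\int_0^\infty Ae^{-\tau A}\big(\xi(t)-\xi(t-\tau)\big)\,d\tau .
$$

Given $\sigma\in(0,\sigma_*)$, choose $\gamma\in(\frac32+s,2)$ and $\beta<h$ with $\sigma+\gamma<2\beta$. By the trace theorem, $\varphi\mapsto\partial_2\varphi_1|_\Gamma$ is bounded from $V_\gamma$ to $H^s(\Gamma)$. So $\xi$ is $\beta$-Hölder from $(-\infty,T]$ to $V_{-\gamma}$. By (3), the integrand defining $w$ has $V_\sigma$-norm at most a path-dependent constant times

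$$
\tau^{\beta-1-(\sigma+\gamma)/2}e^{-\lambda_1\tau/2}.
$$

This function is integrable on $(0,\infty)$. Dominated convergence gives $w\in C([0,T];V_\sigma)$ for every $\sigma\in(0,\sigma_*)$, and $w(0)=0$.

In coefficients,

$$
w_k=\xi_k-\lambda_k\eta_k,\qquad
\eta_k(t)=\int_0^te^{-\lambda_k(t-\tau)}\xi_k(\tau)\,d\tau .
$$

This formula shows that $w$ is adapted. It also gives $\eta_k'=w_k$, and hence

$$
w(t)+\int_0^tAw=\xi(t)\quad\text{in }V_{-2}.
\tag{14}
$$

**Step 2: pathwise existence and uniqueness.** Let $q\in(1,q_h)$, $\sigma=1-1/q$ and $u\in L^p(0,T;\mathbb L^r)$. Every test field lies in $V_2$, and the countably many $e_k$ are test fields. So (1) is equivalent to

$$
u(t)+\int_0^t\big(Au+B(u,u)\big)=u_{\rm in}+\xi(t)
\quad\text{in }V_{-2},\ \text{for a.e. }t .
$$

By (14), this says exactly that $v=u-w$, after modification on a null set of times, solves (7) on $[0,T]$ with $v_0=u_{\rm in}$. Proposition 3 therefore gives exactly one $u\in L^{2q'}(0,T;\mathbb L^{2q})$ satisfying (1), and

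$$
u\in C([0,T];\mathbb L^2)\cap C((0,T];V_\sigma).
\tag{15}
$$

This $u$ does not depend on $q$. Indeed, let $0<\theta<\sigma$. The solution built with $\sigma$ lies in $L^{2/\theta}(0,T;V_\theta)$. It is thus also a solution for the exponent $\theta$, and by uniqueness it equals the one built with $\theta$.

**Step 3: measurability.** Fix $t\in(0,T]$. By Lemma 1 and the bounds in Proposition 3, the map

$$
V_0\times C([0,t];V_\sigma)\to V_{\sigma-1},\qquad (u_{\rm in},w|_{[0,t]})\mapsto v(t),
$$

is Lipschitz on bounded sets. Its argument is $\mathcal F_t$-measurable, so $v(t)$ is too. Each coefficient $u_k=v_k+w_k$ is therefore adapted and continuous, hence progressively measurable.

By (15), $P_nu(t)\to u(t)$ in $\mathbb L^2$ for all $t$, and in $\mathbb L^{2q}$ for all $t>0$. So $u$ is progressively measurable. Together with Step 2, this proves (a) and (c).

**Step 4: interior smoothness.** Let $D$ be a small disc in $\mathcal O$. In (1), take $\varphi=\nabla^\perp\psi$ with $\psi\in C_c^\infty(D)$. The boundary term vanishes, and differentiating in time gives (13). By (15), Lemma 4 applies, so $u\in C((0,T];H^\alpha_{\rm loc}(D))$ for every $\alpha$. Cover the compact set $\overline{\mathcal O_0}$ by finitely many such discs and apply Sobolev embedding. This proves (b). ∎
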